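\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rev}{\mathsf{Rev}}
\newcommand{\tim}{\mathsf{Time}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Short Proofs for Optimal Pricing with an Impatient Buyer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who does not discount the future has until time $T$ to sell an item to a buyer who does. Deng, Mao, Sivan and Wang proved that a pricing curve is revenue-optimal among all non-adaptive lottery mechanisms, and that the best pricing curve can be computed in polynomial time for every finite value distribution. We give short, self-contained proofs of both statements. For the first, we run the lotteries for all values on the same random numbers and charge Myerson's prices. For the second, we put a cost on time and optimize each price level separately. The optimal prices turn out to be the breakpoints of an upper envelope of hyperbolas. They have an explicit formula in one parameter, which a binary search determines.
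\end{abstract}

\section{Introduction}
Since the work of Stokey~\cite{Stokey} and of Landsberger and Meilijson~\cite{LM}, it has been understood that a seller who is more patient than his customers can use delay to tell them apart. Deng, Mao, Sivan and Wang~\cite{DMSW} studied this problem with a deadline and an arbitrary finite value distribution. A buyer with private value $v$ who pays $p$ at time $t\in[0,T]$ gets utility $(v-p)e^{-t}$, and the seller gets $p$. The seller may commit to a \emph{pricing curve}, which is a list of prices and times, or more generally to a sequence of lottery menus.

Their main result is that a pricing curve is optimal among all these mechanisms and can be found in polynomial time~\cite[Theorems 3.1 and 4.11]{DMSW}. The proof of the first half splits each menu into single lotteries and then derandomizes them by backward induction. The proof of the second half groups together the values that pay the same price, solves a convex program for each grouping, and follows the optimal grouping as the horizon shrinks from infinity to $T$. The purpose of this paper is to reach both conclusions directly.

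\paragraph{Our results.}
We prove both halves with no added assumptions. Theorem~\ref{thm:lottery} shows that every non-adaptive lottery mechanism collects the same expected payment from each value as some random pricing curve. Theorem~\ref{thm:algorithm} gives a polynomial-time algorithm for the best pricing curve. If $v_m$ is the lowest value served, then the optimal price for value $v_i\ge v_m$ is
\[
p_i=\max\Big\{v_m,\ \max_{j\le i}\,\min_{k>i}\,s_{jk}(\lambda)\Big\},
\]
where $s_{jk}(\lambda)$ is the root of a quadratic or linear equation, and $\lambda$ is chosen so that the curve takes time exactly $T$. This proof makes no use of groupings. In Section~\ref{sec:grouping} we deduce from it that groups only merge as $T$ decreases, and that the merging algorithm of~\cite{DMSW} is correct. That paper also shows by example that \emph{adaptive} lotteries can earn more. We do not revisit that separate result.

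\paragraph{Challenges and techniques.}
The obstacle to derandomization is that the two parties weigh time differently. Myerson's payment identity fixes the buyer's expected \emph{discounted} payment, while the seller cares about the undiscounted one. We get around this by showing that the lottery mechanism and the random curve give equal expected utility on each event ``the buyer is served at time $t$''. On such an event the discount factor is a constant and cancels.

The obstacle to computing the curve is that prices must increase with the value, and this constraint can bind anywhere. We therefore choose, for each price level $s$, the lowest value $v_i$ that pays more than $s$. A small increment $ds$ of the price then earns $\Pr[v\ge v_i]\,ds$ and consumes $ds/(v_i-s)$ units of time. If time costs $\lambda$ per unit, the best choice maximizes
\[
\Pr[v\ge v_i]-\frac{\lambda}{v_i-s}.
\]
Two such hyperbolas cross only once, so the best $i$ increases with $s$ and the constraint holds automatically. Optimality follows from a pointwise inequality and the intermediate value theorem. No strong duality theorem, first-order condition or continuation argument is needed.

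\paragraph{Related work comparison.}
The closest work is~\cite{DMSW}. The model and the two theorems are theirs. So are the reduction to price vectors (their Program (C), reproved in Lemma~\ref{lem:vectors}) and the use of a multiplier for time. Our $s_{jk}$ is their price for the group $\{v_j,\dots,v_{k-1}\}$, and our random curve extends the one they build for single lotteries. What is different here is how the two constructions are obtained and verified.

Correa, Cristi and Vargas Koch~\cite{CCV} prove that posted prices are optimal in a more general discrete-time market, with buyers arriving over time and unlimited supply. This gives another route to the optimality of pricing curves. They derive an envelope formula and monotonicity of the allocations, as we do. They then express revenue in terms of the allocation rules, show that it is linear in each period's rule, and pass to extreme points. Our coupling replaces these last three steps by a single identity between expectations. Their argument does not address the computation of the optimal times.

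\paragraph{Additional related work.}
Shneyerov~\cite{Shneyerov} characterizes optimal price paths under regularity assumptions on the distribution. Two of our tools are borrowed from elsewhere. Viewing a monotone allocation rule as a random threshold is a standard consequence of Myerson's work~\cite{Myerson}. Optimizing one increment at a time is the demand-profile method of nonlinear pricing~\cite{GLS,Wilson}, here with price in the role of quantity and time in the role of money. The same decomposition into level sets, and max--min formulas like the one above, are classical in isotonic regression~\cite{Ayer,HQ,JMZ}. We prove everything that we use.

\section{Preliminaries}
\subsection{The Model}
An instance consists of a horizon $0\le T<\infty$ and values $0\le v_1<\dots<v_n$ with probabilities $f_1,\dots,f_n>0$. Let $Q_i=f_i+\dots+f_n$ and $Q_{n+1}=0$. The buyer is risk-neutral.

A \emph{non-adaptive lottery mechanism} announces timestamps $t_1\le\dots\le t_N$ in $[0,T]$ and a finite menu for each. Every menu contains the null option $(0,0)$. If the buyer picks $(x,p)$ at $t_k$, then with probability $x$ she is served, pays $p$ and leaves. Otherwise she moves on to the next menu. Her optimal utility from $t_k$ onward satisfies $u_{N+1}=0$ and
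\begin{equation}\label{eq:bellman}
u_k(v)=u_{k+1}(v)+e^{-t_k}\max_{(x,p)}\ x\cdot\big(v-e^{t_k}u_{k+1}(v)-p\big).
\end{equation}
A \emph{pricing curve} is the special case in which each menu has one non-null option, with $x=1$. Revenue is the expected undiscounted payment. As in~\cite{DMSW}, ties are resolved in the seller's favor, although our upper bounds hold however they are resolved.

We may assume $t_1<\dots<t_N$. Indeed, any way of choosing from several simultaneous menus is itself a lottery, given by the overall probability of winning and the mean price upon winning. Such menus can therefore be combined into one without changing utilities or expected payments.

\subsection{Myerson's Lemma}
We use the following form of Myerson's characterization~\cite{Myerson}, in which $v$ ranges over all real numbers.

\begin{lemma}\label{lem:myerson}
\begin{enumerate}
\item[(a)] Suppose the buyer chooses among finitely many options, each with utility affine in $v$. Let $u(v)$ be the utility of an optimal choice for $v$, and $a(v)$ its slope. Then $a$ is non-decreasing and $u(v)-u(w)=\int_w^v a$.
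\item[(b)] Let $a$ be a non-decreasing function with finitely many values, all in $\{0\}\cup[e^{-T},1]$, that vanishes for small enough $v$. Let $U(v)=\int_{-\infty}^v a$. There is a pricing curve under which each $v$ has optimal utility $U(v)$, attained by buying at time $-\ln a(v)$, or by not buying if $a(v)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), $u$ is convex and $a(v)$ is a subgradient at $v$. For (b), $U$ is convex and non-negative, with supporting line $w\mapsto U(v)+a(v)(w-v)$ at $v$. If $a(v)=0$, this line is zero. Otherwise it is the utility of buying at time $-\ln a(v)$ for the price $v-U(v)/a(v)$. Post these finitely many offers. All the lines lie below $U$, and the line of $v$ touches $U$ at $v$.
\end{proof}

\section{Pricing Curves Match Non-adaptive Lotteries}
In this section we turn an arbitrary non-adaptive mechanism into a distribution over pricing curves.

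\begin{theorem}\label{thm:lottery}
For every non-adaptive lottery mechanism and every optimal behavior of the buyer, there is a random pricing curve, with an optimal response to each realization, under which every value makes the same expected payment. In particular, some pricing curve earns at least as much revenue as the mechanism.
\end{theorem}
\begin{proof}
For each real $v$ and each $k$, fix an optimal option at $t_k$, following the given behavior where it applies. Let $x_k(v)$ be its allocation probability. Draw $Z_1,\dots,Z_N$ independently and uniformly from $(0,1]$, and let the lottery of $v$ at $t_k$ succeed when $Z_k\le x_k(v)$. All values use the same draws.

Let $A_k(v)=e^{-t_j}$ for the first $j\ge k$ with $Z_j\le x_j(v)$, and let $A_k(v)=0$ if there is no such $j$. Put $U_k(v)=\int_{-\infty}^v A_k$. These quantities depend only on $Z_k,\dots,Z_N$. Every plan of choices from $t_k$ onward has utility affine in the value, and the plan of $v$ has slope $\E[A_k(v)]$. Both $u_k$ and $A_k$ vanish below the lowest price. So Lemma~\ref{lem:myerson}(a) gives
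\begin{equation}\label{eq:envelope}
u_k(v)=\E[U_k(v)].
\end{equation}

\emph{The curve.} Since $A_{k+1}<e^{-t_k}$, equation~\eqref{eq:envelope} shows that $v-e^{t_k}u_{k+1}(v)$ is strictly increasing in $v$. By~\eqref{eq:bellman}, the buyer chooses at $t_k$ as a static buyer with this value would. Hence $x_k$ is non-decreasing, by Lemma~\ref{lem:myerson}(a). For every draw, then, higher values are served no later, and $A_1$ is non-decreasing. Apply Lemma~\ref{lem:myerson}(b) to $A_1$. We obtain a pricing curve that serves each $v$ exactly when the lottery mechanism does, and gives her utility $U_1(v)$.

\emph{The payments.} Fix $v$, and let $W$ be her realized utility in the lottery mechanism. For $1\le k\le N+1$, let $S_k$ be the event that her first $k-1$ lotteries fail. It depends only on $Z_1,\dots,Z_{k-1}$. On $S_k$, the first $k-1$ lotteries of every lower value fail too, so $U_1(v)=U_k(v)$. By independence and~\eqref{eq:envelope},
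\[
\E[U_1(v)\,\one_{S_k}]=\Pr[S_k]\cdot u_k(v)=\E[W\,\one_{S_k}].
\]
Subtracting the identity for $k+1$, we see that $U_1(v)-W$ has expectation zero on $S_k\setminus S_{k+1}$. On this event both mechanisms serve $v$ at $t_k$, so $U_1(v)-W$ is the constant $e^{-t_k}$ times the difference between her two payments. The expected payments therefore agree on each such event. On $S_{N+1}$ she pays nothing in either mechanism. Summing over $k$ completes the proof.
\end{proof}

\section{Computing the Optimal Pricing Curve}
We now find, for each $m$, the best pricing curve whose lowest buying value is $v_m$. A curve that sells to nobody can be ignored, since it is no better than posting $v_n$.

\subsection{From Curves to Price Vectors}
Fix $m$. Call $\p=(p_m,\dots,p_n)$ \emph{admissible} if it is non-decreasing, $p_m\le v_m$, and $p_i<v_i$ for $i>m$. Define
\begin{align*}
\rev(\p)&=\sum_{i\ge m}f_ip_i=Q_mp_m+\sum_{i>m}\int_{p_{i-1}}^{p_i}Q_i\,ds,\\
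\tim(\p)&=\sum_{i>m}\ln\frac{v_i-p_{i-1}}{v_i-p_i}=\sum_{i>m}\int_{p_{i-1}}^{p_i}\frac{ds}{v_i-s}.
\end{align*}

\begin{lemma}\label{lem:vectors}
If $v_m$ is the lowest value that buys under a pricing curve, then $v_m,\dots,v_n$ all buy, and their prices form an admissible vector with $\tim(\p)\le T$. Conversely, an admissible vector with $p_m=v_m$ and $\tim(\p)\le T$ is implemented by posting each $p_i$ at time
\begin{equation}\label{eq:times}
\tau_i=\sum_{j>i}\ln\frac{v_j-p_{j-1}}{v_j-p_j}.
\end{equation}
\end{lemma}
\begin{proof}
We have $p_m\le v_m$. Each higher value $v_i$ gets positive utility from the offer that $v_m$ takes, so she buys, at some price $p_i<v_i$ and time $\tau_i$. Lemma~\ref{lem:myerson}(a) gives $\tau_i\le\tau_{i-1}$. Hence $p_i\ge p_{i-1}$, or else $v_{i-1}$ would switch to a cheaper offer that comes no later. Since $v_i$ does not switch either,
\begin{equation}\label{eq:ic}
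(v_i-p_i)e^{-\tau_i}\ge(v_i-p_{i-1})e^{-\tau_{i-1}}.
\end{equation}
Taking logarithms and summing gives $\tim(\p)\le\tau_m-\tau_n\le T$.

Conversely, the times~\eqref{eq:times} lie in $[0,T]$ and make~\eqref{eq:ic} an equality. Apply Lemma~\ref{lem:myerson}(b) with $a=0$ below $v_m$ and $a=e^{-\tau_i}$ on $[v_i,v_{i+1})$, where $v_{n+1}=\infty$. Starting from $U(v_m)=0$, induction using that equality gives $U(v_i)=(v_i-p_i)e^{-\tau_i}$. Thus $v_i$ pays $p_i$.
\end{proof}

\subsection{An Explicit Solution and an Efficient Algorithm}
Fix $\lambda>0$. For $i\le n$ let
\[
h_i(s)=Q_i-\frac{\lambda}{v_i-s}\quad\text{for }s<v_i,\qquad h_i(s)=-\infty\quad\text{for }s\ge v_i.
\]
Let $h_{n+1}=0$, and let $H_\lambda=\max_{i\le n+1}h_i$ be the upper envelope. It is continuous, and it vanishes on $[v_n,\infty)$.

For $j<k\le n$ and $s<v_j$ we have
\[
h_j(s)-h_k(s)=Q_j-Q_k-\frac{\lambda(v_k-v_j)}{(v_j-s)(v_k-s)}.
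\]
On $(-\infty,v_j)$ this decreases strictly from a positive limit to $-\infty$, and so does $h_j-h_{n+1}$. Hence for all $j<k\le n+1$ there is a unique crossing point $s_{jk}<v_j$, and $h_j(s)>h_k(s)$ if and only if $s<s_{jk}$. Explicitly,
\begin{equation}\label{eq:cross}
s_{jk}=\frac12\left(v_j+v_k-\sqrt{(v_k-v_j)^2+4\lambda\,\frac{v_k-v_j}{Q_j-Q_k}}\,\right)\quad(k\le n),
\qquad s_{j,n+1}=v_j-\frac{\lambda}{Q_j}.
\end{equation}
For $m\le i\le n$ define
\begin{equation}\label{eq:prices}
b_i=\max_{j\le i}\ \min_{i<k\le n+1}s_{jk},\qquad p_i^\lambda=\max\{v_m,b_i\}.
\end{equation}
The next lemma says that these prices are the breakpoints of the envelope to the right of $v_m$.

\begin{lemma}\label{lem:breakpoints}
The vector $\p^\lambda$ is admissible and $p_m^\lambda=v_m$. Moreover, $H_\lambda=h_i$ on $[p_{i-1}^\lambda,p_i^\lambda)$ for $m<i\le n$, and $H_\lambda=h_{n+1}$ on $[p_n^\lambda,\infty)$.
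\end{lemma}
\begin{proof}
We have $s<b_i$ exactly when some $j\le i$ satisfies $h_j(s)>h_k(s)$ for all $k>i$. Equivalently, the largest index attaining $H_\lambda(s)$ is at most $i$. So $b_i$ is non-decreasing in $i$, and that index equals $i$ on $[b_{i-1},b_i)$ and $n+1$ on $[b_n,\infty)$. Finally, $b_i<v_i$ because $s_{jk}<v_j$.
\end{proof}

We can now bound every admissible vector, one price level at a time.

\begin{lemma}\label{lem:bound}
Every admissible $\p$ satisfies
\[
\rev(\p)-\lambda\,\tim(\p)\le Q_mv_m+\int_{v_m}^\infty H_\lambda(s)\,ds,
\]
with equality if and only if $\p=\p^\lambda$.
\end{lemma}
\begin{proof}
Let $i(s)=i$ for $s\in[p_{i-1},p_i)$, and let $i(s)=n+1$ for $s\ge p_n$. The left side equals
\[
Q_mp_m+\int_{p_m}^\infty h_{i(s)}(s)\,ds.
\]
The integrand is less than $Q_m$ on $[p_m,v_m)$ and at most $H_\lambda$ on $[v_m,\infty)$. This proves the inequality. Equality holds exactly when $p_m=v_m$ and $i(s)$ attains $H_\lambda(s)$ for almost every $s\ge v_m$. Away from the points $s_{jk}$ only one index attains the maximum, so by Lemma~\ref{lem:breakpoints} this means $\p=\p^\lambda$.
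\end{proof}

It remains to choose $\lambda$ so that the horizon is used up. Algorithm~\ref{alg:main} does this for each $m$.

\begin{algorithm}[ht]
\DontPrintSemicolon
Record the curve that posts $v_n$ at time $0$\;
\For{$m=1,\dots,n-1$}{
  Find $\lambda\in(0,v_n]$ with $\tim(\p^\lambda)=T$ by binary search, using \eqref{eq:cross} and \eqref{eq:prices}\;
  Record the curve with prices $\p^\lambda$ and times \eqref{eq:times}\;
}
\Return the recorded curve with the highest revenue\;
\caption{Optimal pricing from the upper envelope}\label{alg:main}
\end{algorithm}

As in~\cite{DMSW}, we count operations on real numbers, including square roots and logarithms, and we solve one monotone equation for each $m$ by binary search. The theorem also states the effect of stopping that search early. Let $f_{\min}=\min_i f_i$.

\begin{theorem}\label{thm:algorithm}
Algorithm~\ref{alg:main} returns an optimal pricing curve, which is optimal among all non-adaptive lottery mechanisms. For each $m$, the recorded prices are the unique optimal ones among curves with lowest buying value $v_m$. Each search step takes $O(n^2)$ operations. After $\lceil\log_2(v_n/(\varepsilon f_{\min}))\rceil$ steps, the search gives a curve within the horizon whose prices are all within $\varepsilon$ of these optimal prices.
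\end{theorem}
\begin{proof}
For $m=n$, posting $v_n$ is clearly best. Let $m<n$ and $\Theta(\lambda)=\tim(\p^\lambda)$. This function is continuous. As $\lambda\to0$ we have $s_{jk}\to v_j$, so $p_{m+1}^\lambda\to v_{m+1}$ and $\Theta(\lambda)\to\infty$. At $\lambda=v_n$ every $s_{j,n+1}$ is at most $0$, so all prices equal $v_m$ and $\Theta(v_n)=0$. Hence $\Theta(\lambda)=T$ for some $\lambda\in(0,v_n]$. For this $\lambda$ and any admissible $\p$ with $\tim(\p)\le T$, Lemma~\ref{lem:bound} gives
\[
\rev(\p)\le\rev(\p)-\lambda\,\tim(\p)+\lambda T\le\rev(\p^\lambda)-\lambda\,\tim(\p^\lambda)+\lambda T=\rev(\p^\lambda),
\]
with equality only for $\p=\p^\lambda$. Together with Lemma~\ref{lem:vectors} and Theorem~\ref{thm:lottery}, this proves the claims of optimality and uniqueness.

We turn to the search. By Lemma~\ref{lem:bound}, $\p^\lambda$ is at least as good as $\p^{\lambda'}$ at cost $\lambda$, and the reverse holds at cost $\lambda'$. Adding the two inequalities gives $(\lambda'-\lambda)(\Theta(\lambda)-\Theta(\lambda'))\ge0$, so $\Theta$ is non-increasing. To evaluate it, compute the suffix minima of each row of $(s_{jk})$ and then all the $b_i$, in $O(n^2)$ operations.

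The search maintains an interval $(\lambda^-,\lambda^+]$ with $\Theta(\lambda^-)>T\ge\Theta(\lambda^+)$, starting from $(0,v_n]$ with $\Theta(0)=\infty$. This interval always contains a root, and $\p^{\lambda^+}$ fits within the horizon. By~\eqref{eq:cross}, $|\partial s_{jk}/\partial\lambda|\le1/(Q_j-Q_k)\le1/f_{\min}$. Maxima and minima preserve this Lipschitz bound. So the prices $\p^{\lambda^+}$ are within $\varepsilon$ of optimal once $\lambda^+-\lambda^-\le\varepsilon f_{\min}$.
\end{proof}

In particular, the optimal revenue over all non-adaptive mechanisms is
\[
\max_m\ \inf_{\lambda>0}\ \Big\{Q_mv_m+\lambda T+\int_{v_m}^\infty H_\lambda(s)\,ds\Big\}.
\]

\begin{example}
Take the instance of~\cite[Example 4.8]{DMSW}, with equally likely values $3,4,12$ and $T=\ln2$. Let $m=1$ and $\lambda=3/2$. For $s\ge3$, both $h_1$ and $h_2$ are negative, and $h_3(s)=\frac13-\frac{3}{2(12-s)}$ is positive until $s=7.5$. So $\p^\lambda=(3,3,7.5)$. This takes time $\ln(9/4.5)=T$ and earns $4.5$. The choices $m=2$ and $m=3$ each earn $4$. The two low values share a price because $h_2$ never reaches the envelope.
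\end{example}

\subsection{Implications for Grouping}\label{sec:grouping}
The two theorems are now proved. In this last part we recover the structural results of~\cite{DMSW}, including the exact computation of which values share a price. Fix $m<n$. Call $i\in\{m+1,\dots,n\}$ \emph{active} at $\lambda$ if $p_i^\lambda>p_{i-1}^\lambda$, that is, if $v_i$ begins a new group.

\begin{lemma}\label{lem:nested}
For each such $i$ there is $\lambda_i\in(0,v_n]$ such that $i$ is active exactly when $\lambda<\lambda_i$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:breakpoints}, $i$ is active exactly when $h_i$ is strictly above all the other functions at some $s>v_m$. This means
\[
v_m<s_{i\ell}\quad\text{and}\quad s_{ji}<s_{i\ell}\qquad\text{for all }j<i<\ell\le n+1.
\]
All these conditions hold for small $\lambda$, and $i$ is not active at $\lambda=v_n$. So it suffices to show that each condition holds on an open interval starting at $0$ and nowhere else.

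Put $s=s_{i\ell}$, which is continuous and strictly decreasing in $\lambda$. This settles the first condition. For the second, write $\sigma_{jk}=(Q_j-Q_k)/(v_k-v_j)$. The condition says $h_j(s)<h_i(s)$, or equivalently $\sigma_{ji}(v_j-s)(v_i-s)<\lambda$. Substitute $\lambda=\sigma_{i\ell}(v_i-s)(v_\ell-s)$ if $\ell\le n$, and $\lambda=Q_i(v_i-s)$ if $\ell=n+1$. We obtain, respectively,
\begin{equation}\label{eq:meet}
\sigma_{ji}\,\frac{v_j-s}{v_\ell-s}<\sigma_{i\ell}
\qquad\text{and}\qquad
\sigma_{ji}(v_j-s)<Q_i.
\end{equation}
Both left sides increase strictly as $s$ decreases.
\end{proof}

A shorter horizon requires a larger $\lambda$. Thus, for fixed $m$, groups can only merge as $T$ decreases.

Now consider the following procedure, which is the inner loop of~\cite[Algorithm 2]{DMSW} with their parameter $c$ written as $1/\lambda$. It keeps a list $m=i_0<i_1<\dots<i_r<i_{r+1}=n+1$, initially containing every index from $m$ to $n+1$. The group $\{i_a,\dots,i_{a+1}-1\}$ is given the price $\pi_0=v_m$ if $a=0$, and $\pi_a=s_{i_ai_{a+1}}$ otherwise. Starting from $\lambda=0$, raise $\lambda$ until two consecutive group prices meet. If the prices there need more time than $T$, delete every $i_a$ with $\pi_{a-1}=\pi_a$ and continue. Otherwise stop, and solve $\tim=T$ on the interval just traversed.

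Each meeting point is found exactly. It comes either from setting $\pi_1=v_m$ or from equality in~\eqref{eq:meet}, which is a linear equation in $s$. There are fewer than $n$ rounds, so the groups are identified in $O(n^2)$ operations before any binary search takes place.

\begin{proposition}
The merging procedure returns the optimal prices for lowest buying value $v_m$.
\end{proposition}
\begin{proof}
Suppose that $i_1,\dots,i_r$ are exactly the active indices, as is the case for small $\lambda$. For $a\ge1$, Lemma~\ref{lem:breakpoints} shows that the envelope passes from $h_{i_a}$ to $h_{i_{a+1}}$ at $p_{i_a}^\lambda$. So $p_{i_a}^\lambda=\pi_a$. The group prices therefore agree with $\p^\lambda$, and are strictly increasing, for as long as the active set is unchanged.

By Lemma~\ref{lem:nested}, that set next changes at $\min_{1\le a\le r}\lambda_{i_a}$, and only by losing indices. By continuity the group prices still agree with $\p^\lambda$ there, so the lost indices are those with $\pi_{a-1}=\pi_a$. By induction, the procedure follows $\p^\lambda$ throughout. It stops no later than $\max_i\lambda_i$, where the time needed is $0$, and its last interval contains a solution of $\tim(\p^\lambda)=T$. The proof of Theorem~\ref{thm:algorithm} shows that this solution gives the optimal prices.
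\end{proof}

\end{document}
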